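# Sharp Bahadur representations for censored quantile regression with dependent data and growing dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a non-asymptotic Bahadur representation for the unsmoothed censored quantile regression process with $p$ covariates and $n$ β-mixing observations. Under geometric mixing and on a fine grid, the remainder of any fixed linear functional is of order $p^{1/4}n^{-3/4}+p/n$ up to logarithms, uniformly in the quantile level. Both terms are unavoidable. Hence the threshold for centred Gaussian limits is $p^2=o(n)$, up to logarithms. The previous conditions, both for independent data, were $p^{8/3}=o(n)$ for smoothed estimators and roughly $p^3=o(n)$ for ordinary regression quantiles.

## 1. Introduction

We study the sequential censored quantile regression estimator of Peng and Huang [15].

**Previous results.**

* Volgushev, Wagener and Dette [17] proved a uniform Bahadur representation for dependent data and fixed $p$. Their remainder is expressed through the moduli of continuity of two empirical processes. They make it explicit, as $n^{-3/4}$ up to a logarithm, for independent data.
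* For growing $p$, the best result known to me is that of He, Pan, Tan and Zhou [9]. It concerns independent data and a kernel-smoothed estimator. With bandwidth $b$, the bounds contain terms of order $b^2$ and $p/(n\sqrt b)$, so Gaussian limits require $p^{8/3}=o(n)$. The recent work [11] also treats smoothed estimators and independent data.
* Even without censoring or dependence, and at a single quantile level, the best condition known to me for the unsmoothed estimator with a general design is $p^3=o(n)$, up to logarithms [3, 8, 14, 18]. Smoothing relaxes it to $p^{8/3}=o(n)$ [10].

The exponent 3 arises from bounding a linear functional of the remainder by its Euclidean norm, for which the available bound is of order $(p/n)^{3/4}$.

**New results.** Theorem 1 bounds linear functionals of the remainder directly, for the unsmoothed process, under censoring and dependence. Corollary 2 gives weak convergence when $p^2=o(n)$ up to logarithms. Theorem 3 shows that the rate and the threshold are optimal up to logarithms. To my knowledge, the upper bound is new even for ordinary quantile regression with i.i.d. data.

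**Method.** The proof has two main steps.

First, we show that the remainder becomes much smaller when integrated over quantile levels, a phenomenon found for sample quantiles by Vervaat [16]. This removes the sequential structure of the estimator.

Second, we approximate the estimator by a sequence of artificially randomised iterates and chain along that sequence. The iterates are differentially private, and privacy implies generalisation [2, 4]. Lemma 6 is a mixing version of the multiplicative form of this principle [7]; see [13] for another type of dependence. Geometrically decreasing noise is borrowed from private optimisation [6]. The randomisation occurs only in the proof.

## 2. Setting and results

Let $T$ be a response, $T^c$ a censoring time and $Z\in\mathbb R^p$ a covariate. Put $X=T\wedge T^c$ and $\delta=1\{T\le T^c\}$. We observe $O_1,\dots,O_n$, each with the law $P$ of $(X,\delta,Z)$, and write $P_n$ for their empirical measure. The β-mixing coefficient is

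$$\mathfrak b(q)=\max_k d_{TV}\big(\mathrm{Law}(O_{\le k},O_{\ge k+q}),\ \mathrm{Law}(O_{\le k})\otimes \mathrm{Law}(O_{\ge k+q})\big).$$

Norms are Euclidean or operator norms. Fix $\mathcal I=[\tau_L,\tau_U]$ with $0<\tau_L\le\tau_U<1$, and a constant $K\ge1$. We assume the following.

**(A1)** $\|Z\|\le K\sqrt p$, and $E\exp\{(v^\top Z)^2/K^2\}\le2$ for all unit vectors $v$.

**(A2)** Given $Z$, the variables $T$ and $T^c$ are independent, and $T$ has a density bounded by $K$. There is a $K$-Lipschitz map $\beta:\mathcal I\to\mathbb R^p$ with $P(T\le Z^\top\beta(\tau)\mid Z)=\tau$. Also $T^c\ge Z^\top\beta(\tau_L)$ almost surely.

**(A3)** The functions $P(X\le t,\delta=1\mid Z)$ and $P(X\le t\mid Z)$ have densities $f_1,f_2$ bounded by $K$. For $l=1,2$, $\tau\in\mathcal I$ and $t\in\mathbb R$,
$$|f_l(Z^\top\beta(\tau)+t\mid Z)-f_l(Z^\top\beta(\tau)\mid Z)|\le K|t|.$$

**(A4)** With $J_l(\tau)=E[ZZ^\top f_l(Z^\top\beta(\tau)\mid Z)]$, we have $J_1(\tau)\succeq K^{-1}I_p$ on $\mathcal I$.

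**The estimator.** Put $H(u)=-\log(1-u)$ and
$$\psi_1(b)=Z\delta1\{X\le Z^\top b\},\qquad \psi_2(b)=Z1\{X\ge Z^\top b\}.$$
Take a finite grid $\tau_L=\tau_0<\tau_1<\cdots$, ending at $\tau_U$, with mesh $h$. Recursively, let $\hat\beta(\tau_j)$ be any minimiser of

$$b\mapsto P_n\delta(Z^\top b-X)_+-b^\top S_j,\qquad S_j=\tau_LP_nZ+\int_{\tau_L}^{\tau_j}P_n\psi_2(\hat\beta(u))\,dH(u),\tag{1}$$

and let $\hat\beta$ be constant on $[\tau_j,\tau_{j+1})$. The first-order condition of (1) is the estimating equation of [15, 17], started at $\tau_L$. Without censoring, $\hat\beta(\tau_L)$ is the ordinary regression quantile. If $\tau_L=\tau_U$, we take $h=0$.

**The linear term.** Let $B=J_2J_1^{-1}$, and define functions $\zeta_\tau,\xi_\tau$ of one observation by

$$\zeta_\tau=\tau_LZ-\psi_1(\beta(\tau))+\int_{\tau_L}^\tau\psi_2(\beta(u))\,dH(u),\qquad \xi_\tau=\zeta_\tau-\int_{\tau_L}^\tau B(u)\xi_u\,dH(u).\tag{2}$$

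Without censoring, $\xi_\tau=Z(\tau-1\{T\le Z^\top\beta(\tau)\})$. The Bahadur remainder is
$$R_n(\tau)=\hat\beta(\tau)-\beta(\tau)-J_1(\tau)^{-1}P_n\xi_\tau .$$

**Theorem 1.** *Assume (A1)–(A4) and let $A\ge1$. There are $c,C>0$, depending only on $A,K,\mathcal I$, with the following property. Let $n\ge3$ and $q\in\{1,\dots,n\}$, and put $N=n/q$ and $L=\log n$. Suppose that $pL^2\le cN$ and $h\le c$, and fix a unit vector $a$. With probability at least*
$$1-C\{n^{-A}+(n+N^2)\mathfrak b(q)\},$$
*the minimisers in (1) exist, and every choice of them satisfies*

$$\sup_{\tau\in\mathcal I}\|\hat\beta(\tau)-\beta(\tau)\|\le C\Big\{\Big(\frac{pL}{N}\Big)^{1/2}+h\Big\},\tag{3}$$

$$\sup_{\tau\in\mathcal I}\|R_n(\tau)\|\le C\Big\{\Big(\frac{pL}{N}\Big)^{3/4}+\frac{pL^2}{N}+h\Big\},\tag{4}$$

$$\boxed{\ \sup_{\tau\in\mathcal I}|a^\top R_n(\tau)|\le C\Big\{\frac{p^{1/4}L}{N^{3/4}}+\frac{pL^2}{N}+h\Big\}.\ }\tag{5}$$

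The main assertion is (5). In the next result $P$, $p$ and $a$ may depend on $n$, while $K$ and $\mathcal I$ are fixed.

**Corollary 2.** *Assume (A1)–(A4) and $h=o(n^{-1/2})$. Suppose that either*

* *the data are independent and $p^2\log^4n=o(n)$, or*
* *$\mathfrak b(q)\le Ke^{-q/K}$ for all $q$, and $p^2\log^6n=o(n)$.*

*Then $\sup_\tau|a^\top R_n(\tau)|$ and $\sup_\tau\|R_n(\tau)\|_\infty$ are $o_P(n^{-1/2})$. If the covariance function of $W_n(\tau)=\sqrt n\,a^\top J_1(\tau)^{-1}P_n\xi_\tau$ converges pointwise, then $\sqrt n\,a^\top(\hat\beta-\beta)$ converges weakly in $\ell^\infty(\mathcal I)$ to the centred Gaussian process with the limiting covariance.*

**Theorem 3.** *There are i.i.d. models, one for each $p$, satisfying (A1)–(A4) with $\tau_L=1/2$ and a fixed $K$, such that the following holds. If $p\to\infty$ and $p\log^4n=o(n)$, then the first coordinate satisfies*
$$\liminf_{n\to\infty}\ \Pr\Big(R_{n,1}(1/2)\le-\frac pn-\frac{p^{1/4}}{6n^{3/4}}\Big)>0.15 .$$
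*If in addition $p^2/n\not\to0$, then $\sqrt n\{\hat\beta_1(1/2)-\beta_1(1/2)\}$ has no centred Gaussian limit.*

Repeating each of $N$ independent observations $q$ times gives $\mathfrak b(q)=0$ and changes neither the estimator nor its remainder. So the dependence on $q$ in (5) is also sharp up to logarithms.

**Scope.** The logarithms are not optimised, and no improvement is claimed for independent data with fixed $p$. We use β-mixing and Lipschitz densities, where [17] uses abstract empirical process conditions and Hölder densities. We use a sub-Gaussian design, as in [10], where [9] uses moment conditions.

In [17] the recursion starts from the ordinary regression quantile, and there is no censoring below level $\tau_L+a_0$ for some $a_0>0$. The two initial objectives then agree, up to a constant, within distance $a_0/(K^2\sqrt p)$ of $\beta(\tau_L)$. By (3) and convexity, they have the same minimisers with probability tending to one in the setting of Corollary 2.

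## 3. Empirical process bounds

Constants $C$ may change from line to line, and $c$ is taken sufficiently small. Write
$$\epsilon=pL/N,\qquad \eta=\epsilon L+h,\qquad \mu_l(b)=P\psi_l(b),\qquad \nu_l(b)=(P_n-P)\psi_l(b).$$

By (A1), $E|v^\top Z|^{2k}\le2K^{2k}k!$ for unit $v$. Together with (A2)–(A4), this shows that $J_1,J_2,J_1^{-1}$ and $B$ are bounded and Lipschitz, with constants free of $p$. It also gives

$$\begin{aligned}\|\mu_1(\beta(u)+x)-\mu_1(\beta(u))-J_1(u)x\|&\le C\|x\|^2,\\ \|\mu_2(\beta(u)+x)-\mu_2(\beta(u))+J_2(u)x\|&\le C\|x\|^2.\end{aligned}\tag{6}$$

The density bound in (A2) gives
$$Z^\top\beta(u)-Z^\top\beta(u')\ge(u-u')/K\qquad(u\ge u').\tag{7}$$

Let $\pi(u)=P(T^c\ge Z^\top\beta(u)\mid Z)$. Then
$$E[\psi_1(\beta(\tau))\mid Z]=Z\Big(\tau_L+\int_{\tau_L}^\tau\pi(u)\,du\Big),\qquad E[\psi_2(\beta(u))\mid Z]=Z(1-u)\pi(u).$$
Hence $P\zeta_\tau=0$. The solution of the integral equation in (2) is
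$$\xi_\tau=\zeta_\tau-\int_{\tau_L}^\tau\Phi(\tau,u)B(u)\zeta_u\,dH(u),\tag{8}$$
where $\partial_\tau\Phi(\tau,u)=-H'(\tau)B(\tau)\Phi(\tau,u)$ and $\Phi(u,u)=I_p$. By Gronwall's inequality, $\Phi$ is bounded and Lipschitz in $\tau$. In particular, $P\xi_\tau=0$ and $\|\xi_\tau\|\le C\sqrt p$.

**Lemma 4.** *Let $\mathcal F$ be a finite class with $\log|\mathcal F|\le CpL$. Suppose each $\phi\in\mathcal F$ satisfies $P|\phi|^k\le k!\,V_\phi M_\phi^{k-2}$ for all integers $k\ge2$. With probability at least $1-2n^{-A}-n\mathfrak b(q)$,*
$$|(P_n-P)\phi|\le C(\sqrt{V_\phi\epsilon}+M_\phi\epsilon)\qquad\text{for all }\phi\in\mathcal F.$$

*Proof.* Split the indices into residue classes modulo $q$. Each class has $m\ge N/2$ elements. By induction, its observations are within total variation distance $m\mathfrak b(q)$ of an i.i.d. sample. For an i.i.d. sample, Bernstein's inequality and a union bound give the stated inequalities with failure probability at most $2n^{-A-1}$. Sum the failure probabilities and average over the classes. ∎

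We use the following sets.

* $\mathcal B$ is the ball of radius $K+1$ about $\beta(\tau_L)$.
* $\mathcal N$ is an $n^{-2}$-net of the unit ball, with $|\mathcal N|\le(3n^2)^p$.
* $\mathcal T$ is the set of endpoints of the partition of $\mathcal I$ into $2^{m_*}$ equal intervals, where $1/\epsilon\le2^{m_*}<2/\epsilon$. Thus $|\mathcal T|\le3N$ and $m_*\le CL$.

Put $B_1=B$ and $B_2=I_p$.

**Lemma 5.** *There is an event $\Omega_0$, of probability at least $1-2n^{-A}-n\mathfrak b(q)$, on which the following hold for $l=1,2$ and all $b,b'\in\mathcal B$.*

*(i) $\|(P_n-P)Z\|+\|\nu_l(b)\|\le C\sqrt\epsilon$.*

*(ii) $\|\nu_l(b)-\nu_l(b')\|\le C(\sqrt{\epsilon\|b-b'\|}+\epsilon)$.*

*(iii) $\|n^{-1}\sum_i\theta_iZ_i1\{X_i=Z_i^\top b\}\|\le C\epsilon$ whenever $\max_i|\theta_i|\le1$.*

*(iv) For all $s<t$ in $\mathcal T$ and $x,y\in\mathcal N$,*
$$\Big\|\int_s^tB_l(u)\{\nu_l(\beta(u)+x)-\nu_l(\beta(u)+y)\}\,dH(u)\Big\|\le C\|x-y\|\big(\sqrt{\epsilon(t-s)}+\epsilon\big).$$

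*Proof.* Let $v$ range over a $1/2$-net of the unit sphere of size at most $5^p$. The norm of a vector is at most twice its largest inner product with such a $v$. Let $\bar b,\bar b'$ range over a minimal $n^{-2}$-net of $\mathcal B$. We apply Lemma 4 once, to the union of the classes below.

The functions $v^\top Z$ and $v^\top\psi_l(\bar b)$ have $V_\phi,M_\phi\le C$. Conditioning on $Z$ shows that $v^\top\{\psi_l(\bar b)-\psi_l(\bar b')\}$ has $V_\phi\le C\|\bar b-\bar b'\|$ and $M_\phi\le C$. This gives (i) and (ii) on the net.

The function
$$\phi=|v^\top Z|\,1\{|X-Z^\top\bar b|\le K\sqrt p\,n^{-2}\}$$
has $P\phi,V_\phi\le C\epsilon$ and $M_\phi\le C$. So $(P_n+P)\phi\le C\epsilon$. When $\|b-\bar b\|\le n^{-2}$, this function dominates both $|v^\top\{\psi_l(b)-\psi_l(\bar b)\}|$ and $|v^\top Z|1\{X=Z^\top b\}$. This proves (i)–(iii).

For (iv), take
$$\phi=\int_s^tv^\top B_l(u)\{\psi_l(\beta(u)+x)-\psi_l(\beta(u)+y)\}\,dH(u).$$
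Let $E_u$ be the event that $X-Z^\top\beta(u)$ lies in the closed interval between $Z^\top x$ and $Z^\top y$, and put $D=|Z^\top(x-y)|$. By (7), the set of $u$ for which $E_u$ occurs has length at most $KD$. Hölder's inequality gives
$$|\phi|^k\le C^kD^{k-1}\int_s^t|v^\top B_l(u)Z|^k1_{E_u}\,du.$$
Since $P(E_u\mid Z)\le KD$, Cauchy–Schwarz yields $P|\phi|^k\le C^kk!\,(t-s)\|x-y\|^k$. So we may take $V_\phi=C(t-s)\|x-y\|^2$ and $M_\phi=C\|x-y\|$. ∎

## 4. Reduction to a fixed-point equation

This section is deterministic on $\Omega_0$. Write $\Delta=\hat\beta-\beta$. The symbol $O(r)$ denotes a vector of norm at most $Cr$.

### Step 1: existence and proof of (3)

Suppose $\hat\beta$ has been constructed on $[\tau_L,\tau_j)$, with $\|\Delta\|\le1$ there. By $P\zeta_{\tau_j}=0$, (6) and Lemma 5(i),
$$D_j:=\|S_j-\mu_1(\beta(\tau_j))\|\le C\sqrt\epsilon+C\int_{\tau_L}^{\tau_j}\|\Delta(u)\|\,du.$$
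The vector $P_n\psi_1(b)-S_j$ is a subgradient of (1) at $b$. If $\|x\|=r$ is below a small constant, then
$$x^\top\{P_n\psi_1(\beta(\tau_j)+x)-S_j\}\ge r\{r/(2K)-C\sqrt\epsilon-D_j\}.$$
This is positive for $r=C'(\sqrt\epsilon+D_j)$ with $C'$ large, provided this $r$ is below that small constant. By convexity, minimisers then exist and all lie within $r$ of $\beta(\tau_j)$. Thus, on the grid cell starting at $\tau_j$,
$$\|\Delta(\tau)\|\le C_1\Big(\sqrt\epsilon+h+\int_{\tau_L}^{\tau_j}\|\Delta(u)\|\,du\Big).$$
Induction on $j$ gives $\|\Delta(\tau)\|\le C_1(\sqrt\epsilon+h)e^{C_1(\tau-\tau_L)}$. For small $c$, this bound guarantees the smallness needed at each step. This proves (3).

By (8) and Lemma 5(i), $\sup_\tau\|P_n\xi_\tau\|\le C\sqrt\epsilon$. If $h>\sqrt\epsilon$, then (4) and (5) therefore follow from (3). From now on assume $h\le\sqrt\epsilon$, so that $\sup\|\Delta\|\le C\sqrt\epsilon$.

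### Step 2: regularity of the error

The optimality condition and Lemma 5(iii) give $P_n\psi_1(\hat\beta(\tau_j))=S_j+O(\epsilon)$. Moving the upper limit of the integral in $S_j$ within a grid cell costs $O(h)$. Subtracting $P\zeta_\tau=0$ and using (6), we get for all $\tau\in\mathcal I$

$$J_1(\tau)\Delta(\tau)=\tau_L(P_n-P)Z-\nu_1(\hat\beta(\tau))+\int_{\tau_L}^\tau\{\nu_2(\hat\beta(u))-J_2(u)\Delta(u)\}\,dH(u)+O(\epsilon+h).\tag{9}$$

Compare (9) at $u$ and $u'$, and put $D=\|\Delta(u)-\Delta(u')\|$. Since $\|\hat\beta(u)-\hat\beta(u')\|\le K|u-u'|+D$, Lemma 5(i) and (ii) give
$$D\le C\big(\sqrt{\epsilon|u-u'|}+\sqrt{\epsilon D}+\epsilon+h\big).$$
Absorbing the term $\sqrt{\epsilon D}$, we obtain
$$\|\Delta(u)-\Delta(u')\|\le C\big(\sqrt{\epsilon|u-u'|}+\epsilon+h\big).\tag{10}$$

### Step 3: the integrated remainder

Put $\rho_l(u)=\nu_l(\hat\beta(u))-\nu_l(\beta(u))$. We claim that
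$$\sup_{\tau\in\mathcal I}\Big\|\int_{\tau_L}^\tau B_l(u)\rho_l(u)\,dH(u)\Big\|\le C\eta,\qquad l=1,2.\tag{11}$$
The mesh of $\mathcal T$ is at most $\epsilon$, so it suffices to take $\tau\in\mathcal T$.

Let $m$ be the least nonnegative integer with $\sqrt{\epsilon2^{-m}}\le\epsilon+h$. Then $m\le m_*$, and $\epsilon+h\le2\sqrt{\epsilon2^{-k}}$ for $0\le k\le m$.

For each such $k$, divide $\mathcal I$ into $2^k$ equal intervals. On each interval, let $\Delta^{(k)}$ be a point of $\mathcal N$ nearest to the value of $\Delta$ at the left endpoint. Set $\Delta^{(-1)}=0$. By (3) and (10),
$$\|\Delta^{(k)}-\Delta^{(k-1)}\|\le C\sqrt{\epsilon2^{-k}},\qquad \|\Delta-\Delta^{(m)}\|\le C(\epsilon+h).$$
Now decompose
$$\rho_l=\sum_{k=0}^m\{\nu_l(\beta+\Delta^{(k)})-\nu_l(\beta+\Delta^{(k-1)})\}+\{\nu_l(\beta+\Delta)-\nu_l(\beta+\Delta^{(m)})\}.$$

For the $k$th term, apply Lemma 5(iv) to each of the $2^k$ intervals, intersected with $[\tau_L,\tau]$. Each contributes at most $C\epsilon2^{-k}$ to (11), so the $k$th term contributes at most $C\epsilon$. The last term is $O(\epsilon+h)$ by Lemma 5(ii). Since $m\le CL$, (11) follows.

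### Step 4: the fixed-point equation

Let $V=J_1\Delta+\rho_1$. Then $J_2\Delta=B(V-\rho_1)$, and (9) becomes
$$V(\tau)=P_n\zeta_\tau-\int_{\tau_L}^\tau BV\,dH+\int_{\tau_L}^\tau(B\rho_1+\rho_2)\,dH+O(\epsilon+h).$$
By (2), (11) and Gronwall's inequality, $V(\tau)=P_n\xi_\tau+O(\eta)$. Thus, uniformly in $\tau$,

$$\Delta(\tau)=J_1(\tau)^{-1}\{P_n\xi_\tau-\rho_1(\tau)\}+O(\eta),\qquad R_n(\tau)=-J_1(\tau)^{-1}\rho_1(\tau)+O(\eta).\tag{12}$$

Lemma 5(ii) gives $\|\rho_1\|\le C\epsilon^{3/4}$, which proves (4).

By (10) and Lemma 5(ii), $J_1^{-1}\rho_1$ varies by $O(\eta)$ over intervals of length $\epsilon$. To prove (5), it therefore remains to bound $a^\top J_1(\tau)^{-1}\rho_1(\tau)$ for $\tau\in\mathcal T$.

## 5. Stability under mixing

Call two probability measures $Q,Q'$ *$(\alpha,\gamma)$-close* if
$$Q\varphi\le e^\alpha Q'\varphi+\gamma\quad\text{and}\quad Q'\varphi\le e^\alpha Q\varphi+\gamma$$
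for every measurable $\varphi$ with values in $[0,1]$.

Let $O^{(i)}=(O_j:|j-i|\ge q)$. Call a random element $\theta$ *$(\alpha,\gamma)$-stable* if, for each $i$, its conditional law given all the data is almost surely $(\alpha,\gamma)$-close to a kernel $Q_i(\cdot\mid O^{(i)})$.

**Lemma 6.** *Let $\theta$ be $(\alpha,\gamma)$-stable with $\alpha\le1$. Suppose that $0\le g(o,\vartheta)\le M$ and $Pg(\cdot,\vartheta)\le v$ for all $o,\vartheta$. For $z\ge1$, with probability at least $1-2e^{-z}-CN(\gamma+\mathfrak b(q))/z$,*
$$|(P_n-P)g(\cdot,\theta)|\le C\Big(\alpha v+\sqrt{\frac{Mvz}N}+\frac{Mz}N\Big).$$

*Proof.* Put $\bar g(\vartheta)=Pg(\cdot,\vartheta)$ and $U(\vartheta)=\sum_j\{g(O_j,\vartheta)-\bar g(\vartheta)\}$. Let $U_i$ be the same sum restricted to $|j-i|\ge q$. Then $|U-U_i|\le2qM$.

Take $0<\lambda\le1/(qM)$ and $t\in\mathbb R$, and let $\varphi(s)=\min\{1,e^{\lambda(s-t)}\}$. The function $\log\varphi$ is $\lambda$-Lipschitz. Put $\kappa=\alpha+2qM\lambda\le3$ and $\gamma'=\gamma+\mathfrak b(q)$. Given the data, draw $\theta_i$ from $Q_i(\cdot\mid O^{(i)})$.

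The law of $(O_i,O^{(i)})$ is within $3\mathfrak b(q)$ of the product of its marginals. Indeed, separating past, present and future costs $2\mathfrak b(q)$, and rejoining past and future costs $\mathfrak b(q)$. Using stability, then this fact, then stability again,

$$\begin{aligned}E\,g(O_i,\theta)\varphi(U(\theta))&\le e^\kappa E\,g(O_i,\theta_i)\varphi(U_i(\theta_i))+M\gamma\\&\le e^\kappa E\,\bar g(\theta_i)\varphi(U_i(\theta_i))+CM\gamma'\\&\le e^{2\kappa}E\,\bar g(\theta)\varphi(U(\theta))+CM\gamma'.\end{aligned}\tag{13}$$

Write $U=U(\theta)$ and $u_0=(e^{2\kappa}-1)nv$. Subtracting $E\bar g(\theta)\varphi(U)$ and summing over $i$ gives
$$E(U-u_0)\varphi(U)\le CnM\gamma'.$$
Choose $t=u_0+z/\lambda$. For every real $s$,
$$(s-u_0)\varphi(s)\ge\frac z\lambda1\{s\ge t\}-\frac{e^{-z}}\lambda.$$
Since $\lambda nM\le N$, it follows that $\Pr(U\ge t)\le e^{-z}+CN\gamma'/z$.

For the lower tail, repeat (13) with $\varphi(-U)$ and with $g$ and $\bar g$ interchanged. This gives
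$$E\,g(O_i,\theta)\varphi(-U)\ge e^{-2\kappa}E\,\bar g(\theta)\varphi(-U)-CM\gamma',$$
and hence the same bound for $\Pr(-U\ge t)$.

Finally, $t/n\le C(\alpha+qM\lambda)v+z/(\lambda n)$. Take $\lambda=\min\{1/(qM),\sqrt{z/(nqMv)}\}$. ∎

The next lemma is the usual composition bound for the Gaussian mechanism (cf. [5]).

**Lemma 7.** *Let $G_j$ be independent standard Gaussian vectors. Consider the recursions*
$$y_j=\Psi_j(y_1,\dots,y_{j-1})+\sigma_jG_j,\qquad y'_j=\Psi'_j(y'_1,\dots,y'_{j-1})+\sigma_jG_j,\qquad j\le k,$$
*with deterministic maps satisfying $\sup\|\Psi_j-\Psi'_j\|\le D$. Put $s^2=\sum_{j\le k}D^2/\sigma_j^2$. For every $z>0$, the laws of the two sequences are $(s^2/2+s\sqrt{2z},\,e^{-z})$-close.*

*Proof.* Under the first law, the log-likelihood ratio equals $\sum_j(d_j^\top G_j+\|d_j\|^2/2)$, where $d_j=(\Psi_j-\Psi_j')/\sigma_j$ is predictable. Successive conditioning gives $E\exp(\lambda\sum_jd_j^\top G_j)\le e^{\lambda^2s^2/2}$. So the log-likelihood ratio exceeds $s^2/2+s\sqrt{2z}$ with probability at most $e^{-z}$. This proves one inequality, and the other is symmetric. ∎

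## 6. Proof of the directional bound (5)

Fix $\tau\in\mathcal T$, and abbreviate $J=J_1(\tau)$, $\beta=\beta(\tau)$ and $\Delta=\Delta(\tau)$. Define
$$\rho(x)=\nu_1(\beta+x)-\nu_1(\beta),\qquad \Psi(x)=J^{-1}\{P_n\xi_\tau-\rho(x)\}.$$
We must bound $a^\top J^{-1}\rho(\Delta)$. On $\Omega_0$, (12) and Lemma 5(ii) give
$$\|\Psi(x)-\Delta\|\le C_2\big(\sqrt{\epsilon\|x-\Delta\|}+\eta\big)\qquad(\|x\|\le1).\tag{14}$$

**The randomised sequence.** Let $r_0=C\sqrt\epsilon\le1/2$ be the deterministic bound on $\|\Delta\|$ from Step 1, and put $r_k=2^{-k}r_0$. For a large constant $C_3$, let $k_*$ be the largest $k\ge0$ with $r_k\ge C_3\eta$, or $0$ if there is none. Then $k_*\le CL$ and $r_{k_*}\le2C_3\eta$. Put
$$z=(A+2)L,\qquad \sigma_k=\frac{r_k}{2(\sqrt p+\sqrt{2z})}.$$

Let $G_1,G_2,\dots$ be i.i.d. standard Gaussian vectors, independent of the data. Set $x_0=0$. For $1\le k\le k_*$, let $x_k$ be the projection of $\Psi(x_{k-1})+\sigma_kG_k$ onto the closed ball of radius $r_{k-1}$ about $x_{k-1}$. We always have $\|x_k-x_{k-1}\|\le r_{k-1}$ and $\|x_k\|\le1$.

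**Accuracy.** By Gaussian concentration, $\sigma_k\|G_k\|\le r_k/2$ for all $k\le k_*$, except with probability $k_*e^{-z}$. When this holds and $\Omega_0$ occurs,
$$\|x_k-\Delta\|\le r_k\qquad(0\le k\le k_*).\tag{15}$$
This is true for $k=0$. If it holds for $k-1$, then $\Delta$ lies in the ball onto which we project, so the projection does not increase the distance to $\Delta$. By (14) and $r_k\ge C_3\eta\ge C_3\epsilon$,
$$\|x_k-\Delta\|\le C_2(\sqrt{2\epsilon r_k}+\eta)+r_k/2\le r_k.$$

**Stability.** The map $\Psi$ is an average of $n$ terms. Each depends on one observation and has norm at most $C\sqrt p$, for every $x$. Deleting the terms with $|j-i|<q$ changes $\Psi$ by at most $D=C\sqrt p/N$. Let $Q_i$ be the law of $(x_{k-1},x_k)$ when the recursion uses this modified map.

Apply Lemma 7, conditionally on the data, to the sequences before projection. The $\sigma_j$ decrease geometrically, so $s\le2D/\sigma_k$ and
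$$s\sqrt{2z}\le\frac{C\sqrt p\,(\sqrt p+\sqrt L)\sqrt L}{Nr_k}\le\frac{C\epsilon}{r_k}.$$
For large $C_3$, the pair $(x_{k-1},x_k)$ is therefore $(\alpha_k,e^{-z})$-stable with
$$\alpha_k=C\epsilon/r_k\le1.\tag{16}$$

**One link of the chain.** Put $w=a^\top J^{-1}Z$ and
$$d_k=\delta\big(1\{X\le Z^\top(\beta+x_k)\}-1\{X\le Z^\top(\beta+x_{k-1})\}\big).$$
Then $a^\top J^{-1}\{\rho(x_k)-\rho(x_{k-1})\}=(P_n-P)wd_k$.

By (A1), we can choose $M=C\sqrt L$ so that $\Pr(\max_i|w_i|>M)\le e^{-z}$ and $P|w|1\{|w|>M\}\le1/n$. The truncated function $w1\{|w|\le M\}d_k$ is a signed sum of the four functions
$$g=w_\pm1\{|w|\le M\}(d_k)_\pm .$$
For every fixed pair $(x_{k-1},x_k)$ at distance at most $r_{k-1}$, these satisfy $0\le g\le M$ and
$$Pg\le K\,E\big[|w|\,|Z^\top(x_k-x_{k-1})|\big]\le Cr_k.$$

Apply Lemma 6 with $\theta=(x_{k-1},x_k)$ and $v=Cr_k$. By (16), $\alpha_kv\le C\epsilon$ at every scale. Hence
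$$|a^\top J^{-1}\{\rho(x_k)-\rho(x_{k-1})\}|\le C\Big(\epsilon+\sqrt{L^{3/2}r_k/N}\Big),\tag{17}$$
except with probability $Ce^{-z}+CN(e^{-z}+\mathfrak b(q))/L$. The term $Mz/N$ has been absorbed using $r_k\ge\eta\ge L^2/N$.

**Summation.** By (15) and Lemma 5(ii), $\|\rho(\Delta)-\rho(x_{k_*})\|\le C\eta$. Since $\rho(x_0)=0$, summing (17) gives
$$|a^\top J^{-1}\rho(\Delta)|\le C\Big(\eta+\sqrt{L^{3/2}r_0/N}\Big)\le C\big(\eta+p^{1/4}N^{-3/4}L\big).$$

There are at most $CNL$ pairs $(\tau,k)$. Apart from $\Omega_0^c$, the total failure probability is thus at most $C\{n^{-A}+N^2\mathfrak b(q)\}$. The iterates do not depend on the choice of minimisers, and the final inequality does not involve the auxiliary noise. With Step 4, this proves (5) and completes the proof of Theorem 1. ∎

## 7. Proof of Corollary 2

Apply Theorem 1 with $A=2$. Take $q=1$ for independent data, and otherwise $q=\lceil C\log n\rceil$ with $C$ large. The right side of (5) is $o(n^{-1/2})$ and the failure probability is $O(n^{-2})$. A union bound over the coordinate vectors gives the statement about $\|R_n\|_\infty$.

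It remains to prove weak convergence of $W_n$. Write $\|\cdot\|_k$ for the $L^k$ norm. Davydov's inequality bounds the covariance of variables $U,V$ separated by a gap $g$ by $C\mathfrak b(g)^{1-1/r-1/s}\|U\|_r\|V\|_s$. For centred $Y_i=y(O_i)$ and a sum over any $m$ indices, it gives

$$E\Big(\sum Y_i\Big)^2\le Cm\|Y_1\|_3^2,\qquad E\Big(\sum Y_i\Big)^4\le C\big(m^2\|Y_1\|_3^4+m\|Y_1\|_5^4\big).\tag{18}$$

For the second bound, split an ordered quadruple $i\le j\le k\le l$ at its largest gap $g$. This gives
$$|EY_iY_jY_kY_l|\le|EY_iY_j|\,|EY_kY_l|+C\mathfrak b(g)^{1/5}\|Y_1\|_5^4,$$
with $\mathfrak b(0)=1$. There are at most $Cm(g+1)^2$ quadruples with largest gap $g$, and summing proves the bound.

Let $Y(\tau)=a^\top J_1(\tau)^{-1}\xi_\tau$. By (8), (A1) and (A2),
$$\|Y(u)\|_k\le C,\qquad \|Y(u)-Y(u')\|_k\le C|u-u'|^{1/k}\qquad(k=3,5).$$
So (18) gives $E|W_n(u)-W_n(u')|^4\le C|u-u'|^{4/3}$ for $u,u'\in\mathcal T$. By Kolmogorov's criterion, the linear interpolants of $W_n$ on $\mathcal T$ are tight. On $\Omega_0$, Lemma 5 and (8) bound the interpolation error by $C\sqrt n\,\epsilon=o(1)$.

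For a finite linear combination of values of $W_n$, split the sample into blocks of length $\lfloor n^{1/2}\rfloor$ separated by gaps of length $\lfloor n^{1/4}\rfloor$. By (18), the gaps contribute variance $o(1)$. By geometric mixing, the covariances between different blocks sum to $o(1)$, and the blocks can be replaced by independent copies at total variation cost $o(1)$. By (18), the fourth moments of the normalised block sums add up to $O(n^{-1/2})$. Lyapunov's theorem gives finite-dimensional convergence. ∎

## 8. Proof of Theorem 3

A coverage bias of order $p/n$ was found in [1] for Gaussian designs with $p$ proportional to $n$. We work with $p=o(n)$ and argue by conditioning on the signs of the residuals.

### The model

Let $Z$ have first coordinate $1$ and independent remaining coordinates, uniform on $[-\sqrt3,\sqrt3]$. Let $T$ be independent of $Z$, with distribution function
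$$F(t)=\tfrac12+t+\phi(t),\qquad |t|\le\tfrac12.$$
Here $\phi\ge0$ is smooth and supported in $[-1/4,1/4]$, with $|\phi'|\le1/2$ and $\phi(t)=192t^2$ for $|t|\le t_0$. Such a function exists for small $t_0>0$.

Take $T^c=1$, so there is no censoring. Then (A1)–(A4) hold with $K$ independent of $p$. Moreover $\beta(1/2)=0$ and $J_1(1/2)=I_p$.

Write $\hat b=\hat\beta(1/2)$, which is the least absolute deviations estimator, and set
$$\omega=\sqrt{p/n},\qquad s_i=-\operatorname{sgn}T_i,\qquad \ell=-\tfrac12P_nsZ,\qquad t_i=Z_i^\top\hat b .$$
The remainder of interest is $R=\hat b_1-\ell_1$. We also use $P_n$ for averages involving the $t_i$.

### Preliminary estimates

Since $p\to\infty$, Chebyshev's inequality for the squared norms gives
$$\|\ell\|=(\tfrac12+o_P(1))\omega,\qquad \|P_nZ-e_1\|=(1+o_P(1))\omega.$$
By (4) with $\mathcal I=\{1/2\}$, we have $\|\hat b-\ell\|=o_P(\omega)$. Lemma 4, applied to $(v^\top Z)^2$ on a $1/4$-net, gives $\|P_nZZ^\top-I_p\|=o_P(1)$.

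The $s_i$ are Rademacher variables independent of the design. Consider
$$\Xi=\sup_{\|v\|\le1}\big|P_ns|v^\top Z|\big|.$$
Given the design, the contraction inequality bounds its mean by $2(P_n\|Z\|^2/n)^{1/2}$. As a function of the signs, $\Xi$ is convex with Lipschitz constant $(\|P_nZZ^\top\|/n)^{1/2}$. By the Efron–Stein inequality, its conditional variance is $O_P(1/n)$. Hence $\Xi\le(2+o_P(1))\omega$.

Symmetrisation and contraction also give $\sup_{\|v\|\le1}|(P_n-P)|v^\top Z||=o_P(1)$. For unit $v$ we have $E(v^\top Z)^2=1$ and $E(v^\top Z)^4\le3$, so $E|v^\top Z|\ge1/\sqrt3$ by Hölder's inequality.

Consequently, up to errors $o_P(\omega^2)$,
$$P_nt\ge\hat b_1-\tfrac12\omega^2,\qquad P_ns|t|\ge-\omega^2,\qquad P_nt^2=\tfrac14\omega^2,\qquad \hat b^\top\ell=\tfrac14\omega^2.\tag{19}$$
Furthermore,
$$Y:=P_n(st)_+1\{|t|\le t_0\}\ge\tfrac12P_n|t|-\hat b^\top\ell-\frac{P_nt^2}{t_0}\ge\Big(\frac1{4\sqrt3}-o_P(1)\Big)\omega.\tag{20}$$

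### Conditioning on the residual signs

We use the optimality criterion of Koenker and Bassett [12]. Almost surely, each set $\mathcal S$ of $p$ observations determines a unique interpolating vector $b_{\mathcal S}$, and no other residual vanishes at $b_{\mathcal S}$. At least one such vector is a minimiser.

Set $\theta_i=1\{T_i<Z_i^\top b_{\mathcal S}\}$ for $i\notin\mathcal S$, and define the remaining $\theta_i$ by
$$\sum_iZ_i(\theta_i-\tfrac12)=0.\tag{21}$$
Then $b_{\mathcal S}$ is a minimiser if and only if $\theta_i\in[0,1]$ for all $i\in\mathcal S$. It is the unique minimiser if these values all lie in $(0,1)$.

A boundary value would put a signed sum of $n-p+1$ of the $Z_i$ in the span of the other $p-1$. For $p\ge2$ this has probability zero. So exactly one set $\mathcal S$ is optimal. Whether a given set is optimal depends only on the design, its own responses, and the signs of the other residuals.

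Let $\mathcal G$ be generated by the design, the optimal set $\mathcal S$, its responses and the residual signs. Then $\hat b$ is $\mathcal G$-measurable. Given $\mathcal G$, the $T_i$ with $i\notin\mathcal S$ are independent, each with law $F$ conditioned to lie on its observed side of $t_i$.

The first coordinate of (21) gives
$$R=\hat b_1+\frac1n\sum_{i=1}^nD_i,\qquad D_i=1\{T_i\le0\}-\theta_i.\tag{22}$$
The terms with $i\in\mathcal S$ are $\mathcal G$-measurable and contribute at most $\omega^2$ in absolute value.

Define
$$d(t)=F(t)-\tfrac12,\qquad \chi(t)=\frac{2d(t)}{1+2|d(t)|},\qquad I_i=1\{T_i\text{ is strictly between }0\text{ and }t_i\}.$$
The indicator $E_i=1\{t_i(t_i-T_i)>0\}$ is $\mathcal G$-measurable and vanishes on $\mathcal S$. Almost surely, $E_i=1\{s_it_i>0\}+I_i$. Given $\mathcal G$ and for $i\notin\mathcal S$, the variable $D_i$ is $-\operatorname{sgn}(t_i)$ times a Bernoulli variable with parameter $E_i|\chi(t_i)|$.

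### The conditional mean

For all real $t$, we have $|d(t)|\le\frac32|t|$ and $d(t)\ge t-t^2+192t^21\{|t|\le t_0\}$. Since $\chi\ge2d-4d^2$,
$$\chi(t)\ge2t-11t^2+384t^21\{|t|\le t_0\},\qquad |\chi(t)|\le\min\{3|t|,\tfrac12\}.\tag{23}$$
By (21),
$$P_n|t|I\le P_n\,t(\theta-1\{T\le0\})=\hat b^\top\ell.$$
Also $2t1\{st>0\}=t+s|t|$. Combining these facts with (22), (23) and Jensen's inequality, and then using (19) and (20), we obtain

$$\begin{aligned}E[R\mid\mathcal G]&\le\hat b_1+\omega^2-P_n(t+s|t|)+11P_nt^2-384Y^2+3\hat b^\top\ell\\&\le\Big(1+\tfrac12+1+\tfrac{11}4-8+\tfrac34+o_P(1)\Big)\omega^2=(-2+o_P(1))\frac pn.\end{aligned}\tag{24}$$

### The conditional fluctuations

For $|t|\le t_0$ we have $|\chi(t)|\ge|t|/2$. Hence
$$\frac{Y}{4n}\le\operatorname{Var}(R\mid\mathcal G)=\frac1{n^2}\sum_iE_i|\chi(t_i)|(1-|\chi(t_i)|)\le\frac{3P_n|t|}n=O_P(\omega/n).$$
By (20), the conditional standard deviation is at least $p^{1/4}n^{-3/4}/6$ with probability tending to one.

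The $D_i$ are bounded, and the conditional variance of their sum tends to infinity in probability. By the Berry–Esseen theorem, the conditional probability that $R$ falls at least one standard deviation below its conditional mean tends to $\Pr(N(0,1)\le-1)>0.15$. With (24), this proves the first assertion.

Finally, $n\operatorname{Var}(R\mid\mathcal G)=o_P(1)$. So (24) gives
$$\sqrt n\,\hat b_1\le\sqrt n\,\ell_1-p/\sqrt n+o_P(1),$$
where $\sqrt n\,\ell_1$ converges in law to $N(0,1/4)$. If $p/\sqrt n\ge2c_0>0$ along a subsequence, then $\liminf\Pr(\sqrt n\,\hat b_1\le-c_0)>1/2$ along it. This excludes every centred Gaussian limit. ∎
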